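\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[Heights in isogeny classes]{Heights in isogeny classes of abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global function field $K$ of characteristic $p$. We study the Faltings height of the abelian varieties over the separable closure of $K$ that are isogenous to $A$, and the function field form of the Northcott problem of Mocz and Kisin. We give a necessary and sufficient condition for a positive answer, and verify it when the monodromy of $A$ is the full symplectic group, whatever its Newton polygon. When $A$ is ordinary we compute the height on the entire isogeny class, up to a bounded factor, as a $p$-adic operator norm. We deduce that only finitely many heights lie below a given bound and, when our condition holds, a polynomial isogeny estimate that does not involve the field of definition. The Jacobian of $y^5=x(x-1)(x-t)$ shows that the condition may fail.
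\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The way the height of an abelian variety changes under isogenies lies behind the proofs, by Zarhin \cite{Za} and Faltings \cite{Fa}, of Tate's conjecture on homomorphisms. In those proofs the field of definition is fixed. Much less is known when it is allowed to grow. Over $\overline{\mathbb{Q}}$ one expects that an isogeny class contains only finitely many abelian varieties of bounded height. For elliptic curves this goes back to Szpiro and Ullmo \cite{S-U}. Mocz \cite{Mo} studied the case of complex multiplication, and Kisin and Mocz \cite{K-M} proved the statement for abelian varieties satisfying the Mumford-Tate conjecture.

This paper treats the same problem over function fields. There, Griffon and Pazuki \cite{G-P} determined the variation of the height for elliptic curves, and Asvin G., He and Shankar \cite{A-H-S} did so for certain $p$-power isogenies of abelian surfaces with real multiplication. In any dimension, Griffon, Le Fourn and Pazuki \cite{G-L-P} proved inequalities between the heights at the two ends of a given isogeny, as well as a parallelogram inequality. We are after a statement in the opposite direction: a bound on the height should produce a small isogeny.

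\medskip

To formulate it, let $K$ be a global function field of characteristic $p$, with separable and algebraic closures $K^s\subset\Kb$. Let $A$ be an abelian variety of dimension $g\ge1$ over $K$, and $h$ the stable Faltings height. Two adjustments to the statement over $\overline{\mathbb{Q}}$ are forced on us. Frobenius multiplies the height by $p$, so over $\Kb$ one can make the height as small as one pleases, and we must stay over $K^s$. Isogenies of degree prime to $p$ preserve the height, so only the $p$-part of the degree can be controlled.

\begin{defn*}
$A$ has the \emph{Northcott property} if for every $T$ there is a number $n(T)$ such that every abelian variety $B$ over $K^s$, isogenous to $A$ and with $h(B)\le T$, admits an isogeny $A\to B$ whose degree has $p$-part at most $n(T)$.
\end{defn*}

If $A$ is ordinary, this says that these $B$ fall into finitely many prime-to-$p$ isogeny classes.

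Call a $p$-divisible subgroup $\sG\subset A[p^\infty]$, defined over $K^s$, \emph{bounded} if the heights $h(A/\sG[p^j])$ are bounded. Call it \emph{algebraic} if it is the image of an element of $\End(A_{\Kb})\otimes\Zp$. Note that $\sG$ need not be defined over any finite extension of $K$. Our first result combines Theorems \ref{criterion}, \ref{splitting} and \ref{big}.

\begin{thm*}
(i) $A$ has the Northcott property if and only if every bounded $p$-divisible subgroup is algebraic.

(ii) Every bounded subgroup is a direct factor of $A[p^\infty]$, up to isogeny over $K^s$.

(iii) $A$ has the Northcott property if its geometric $\ell$-adic monodromy is Zariski dense in $Sp_{2g}$ for some $\ell\neq p$, or if the simple isogeny factors of $A[p^\infty]$ over $\Kb$ are pairwise non-isogenous.
\end{thm*}

\medskip

For ordinary $A$ we can be much more precise. The Dieudonn\'e module of $A$ then gives two $g$-dimensional $\Qp$-vector spaces $E_0$ and $E_1$, of slopes $0$ and $1$. Every pair of lattices $\Lambda_i\subset E_i$ defines an abelian variety $A_\Lambda$ over $\Kb$. Up to prime-to-$p$ isogeny, these exhaust the isogeny class.

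Two spaces of linear maps govern the situation. The first, $\fu^-\subset\Hom(E_1,E_0)$, comes from the Serre-Tate extension class, and decides which $A_\Lambda$ are defined over $K^s$. The second, $\fu^+\subset\Hom(E_0,E_1)$, comes from the poles of the unit root subspace at the places of non-ordinary reduction, and it controls the height.

Say that two abelian varieties over $K^s$ are \emph{locally isomorphic at} $p$ if there is an isomorphism between their $p$-divisible groups over $K^s$ that extends, at every place of $\Kb$, to the formal groups of their semi-abelian models. The following is contained in Theorems \ref{formula} and \ref{finite}.

\begin{thm*}
Let $A$ be ordinary, and fix a basis $u_1,\dots,u_m$ of $\fu^+$. There is a constant $c>0$ with the following properties.

(i) For every $\Lambda$, writing $|u|_\Lambda$ for the $p$-adic operator norm of $u$ with respect to $\Lambda_0$ and $\Lambda_1$,
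\[
c^{-1}\max_i|u_i|_\Lambda\le h(A_\Lambda)\le c\max_i|u_i|_\Lambda .
\]

(ii) The abelian varieties over $K^s$ that are isogenous to $A$ and have height at most $T$ fall into finitely many classes under local isomorphism at $p$. In particular, their heights take finitely many values.

(iii) If $A$ has the Northcott property, one may take $n(T)=c\max(1,T)^{2g^3}$.
\end{thm*}

Part (ii) holds with no assumption on the monodromy. In it, local isomorphism cannot be replaced by prime-to-$p$ isogeny, as Theorem \ref{example} shows.

\begin{thm*}
If $p\equiv1\bmod5$, the Jacobian of $y^5=x(x-1)(x-t)$ over $\mathbb{F}_p(t)$ is ordinary and does not have the Northcott property.
\end{thm*}

\medskip

The passage from finite subgroups to $p$-divisible groups, and from there to endomorphisms, is the method of Tate \cite{Ta}, Zarhin and Faltings. In our situation the limit group need not be Galois stable, and an argument with the socle of the family of all bounded subgroups makes up for this. The use of growth conditions on the unit root subspace is in the spirit of de Jong's reverse slope filtration \cite{dJ} and of Kramer-Miller's logarithmic decay \cite{KM}.

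We do not obtain an explicit $n(T)$ when $A$ is not ordinary, and we say nothing new about number fields. A conjecture on the first point closes the paper.

\section{Background}

Replacing $K$ by a finite separable extension multiplies all heights by a constant. We therefore assume that $A$ is semi-stable and that all its endomorphisms are defined over $K$. We write $\Gamma=\mathrm{Gal}(K^s/K)=\mathrm{Aut}(\Kb/K)$.

\subsection{The height}

\subsubsection{Definition and standard facts}\label{facts}

Let $B$ be an abelian variety over $\Kb$. Choose a finite extension $K'/K$ over which it has a semi-stable model, with Hodge bundle $\omega_B$ on the complete curve attached to $K'$. Then
\[
h(B)=\deg(\omega_B)/[K':K],
\]
the degree being taken over the constant field of $K$.

The height is non-negative, additive on products, and invariant under duality and under prime-to-$p$ isogenies \cite[Ch.~IX, XI]{MB}. On principally polarized abelian varieties it is the Weil height attached to $\lambda=\det\omega$, which is ample on the minimal compactification of the Siegel moduli space \cite[V.2]{F-C}.

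\medskip

\textbf{Fact.} The $g$-dimensional abelian varieties over $K$ of height at most $T$ lie in finitely many $\Kb$-isomorphism classes.

\medskip

Indeed, $(B\times B^t)^4$ carries a principal polarization by Zarhin's trick, so Northcott's theorem applies to it. An abelian variety has only finitely many abelian subvarieties up to isomorphism \cite{L-O-Z}.

\subsubsection{Sums and intersections of subgroups}

The next lemma is a weak form of the parallelogram inequality of \cite{G-L-P}. It is all that we need, and it has a short proof.

\begin{lem}\label{parallelogram}
There is a constant $c=c(g,p)$ such that, for finite subgroup schemes $H,H'\subset A_{\Kb}$, the heights of $A/(H\cap H')$ and $A/(H+H')$ are at most $c\,(h(A/H)+h(A/H'))$.
\end{lem}

\begin{proof}
We have an exact sequence of abelian varieties
\[
0\to A/(H\cap H')\to A/H\times A/H'\to A/(H+H')\to0 .
\]
By duality and Zarhin's trick, it suffices to show that $h(B')\le c\,h(B)$ when $B$ is principally polarized of a given dimension and $B'$ is its quotient by an abelian subvariety. In that case $\omega_{B'}$ is a subsheaf of $\omega_B$.

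Take a projective toroidal compactification of the Siegel space, with an auxiliary level structure. On it $\lambda^a(-\Delta)$ is ample, for some $a>0$ and some effective boundary divisor $\Delta$ \cite[V.5]{F-C}. After passing to a multiple, $\omega^\vee\otimes\lambda^a(-\Delta)$ is generated by global sections. Pulling back to the curve, we see that a subsheaf of rank $r$ of $\omega_B$ has degree at most $ra\deg\omega_B$.
\end{proof}

\subsection{Lattices}\label{lattices}

Let $D$ be the contravariant Dieudonn\'e module of $A[p^\infty]$ over $W(\Kb)$, and $N=D[1/p]$. By a \emph{lattice} we mean a $W(\Kb)$-lattice in $N$ stable under $F$ and $V$. A lattice $\Lambda$ corresponds to a $p$-power quasi-isogeny from $A$ to an abelian variety $A_\Lambda$ over $\Kb$, and we put $h(\Lambda)=h(A_\Lambda)$. Lattices contained in $D$ correspond to finite subgroup schemes of $A[p^\infty]$, with sums and intersections interchanged.

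Call $\Lambda$ \emph{separable} if the quasi-isogeny descends to $K^s$. Sums, intersections and $\Gamma$-conjugates of separable lattices are separable. If $\Lambda$ is separable and $\Gamma$-stable, then $A_\Lambda$ descends to $K$. Homomorphisms between abelian varieties over $K^s$ are defined over $K^s$. Hence every $B$ over $K^s$ that is isogenous to $A$ is prime-to-$p$ isogenous to some $A_\Lambda$ with $\Lambda$ separable.

Let $R\subset\End(N)$ be the image of $\End(A)\otimes\Qp$, a semi-simple $\Qp$-algebra. The group $(\End(A)\otimes\mathbb{Q})^\times$ is dense in $R^\times$, and stabilizers of lattices are open. Therefore $A_\Lambda$ and $A_{\Lambda'}$ are prime-to-$p$ isogenous if and only if $\Lambda'\in R^\times\Lambda$. In particular, $R^\times$ preserves heights and separability. The Northcott property now reads as follows.

\medskip

\emph{For every $T$ there is an integer $a$ such that every separable $\Lambda$ with $h(\Lambda)\le T$ satisfies $p^auD\subset\Lambda\subset uD$ for some $u\in R^\times$.}

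\medskip

A $p$-divisible subgroup $\sG$ of $A[p^\infty]$ over $\Kb$ corresponds to a sub-isocrystal $S\subset N$, that of the quotient. The abelian variety $A/\sG[p^j]$ corresponds to
\[
D_j(S)=(S\cap D)+p^jD .
\]
Accordingly, $S$ is \emph{bounded} if the $D_j(S)$ are separable and of bounded height. It is \emph{algebraic} if $S=uN$ for some $u\in R$. Since $R$ is semi-simple, we may then take $u$ to be an idempotent.

\begin{lem}[Tate's argument]\label{tate}
Suppose that there is an $a$ such that, for infinitely many $j$, we have $p^au_jD\subset D_j(S)\subset u_jD$ with $u_j\in R^\times$. Then $S$ is algebraic.
\end{lem}

\begin{proof}
The $p^au_j$ lie in the compact set $R\cap\End(D)$. Let $u$ be the limit of a subsequence. Then $uD\subset\bigcap_jD_j(S)=S\cap D$. Moreover $p^a(S\cap D)\subset uD+p^nD$ for every $n$. Thus $uN=S$.
\end{proof}

\section{Bounded $p$-divisible subgroups}

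No assumption on the Newton polygon of $A$ is made in this section.

\subsection{The criterion}

Finite subgroup schemes of $A$ may vary in continuous families, so a sequence of lattices need not have a convergent subsequence. A bounded modification remedies this.

\begin{lem}\label{limit}
Let $\Lambda^{(i)}\subset D$ be lattices whose colength tends to infinity. There are a sub-isocrystal $S\ne N$ and an integer $b\ge0$ such that, for every $j$, the equality
\begin{equation}\label{eq:limit}
(p^{-b}\Lambda^{(i)}\cap D)+p^jD=D_j(S)
\end{equation}
holds for infinitely many $i$.
\end{lem}

\begin{proof}
Choose a non-principal ultrafilter on the set of indices. The ultrapower $L$ of $\Kb$ is algebraically closed, and $W_j(L)$ is the ultrapower of $W_j(\Kb)$. The images of the $\Lambda^{(i)}$ in $D/p^jD$ define submodules of $D_L/p^jD_L$. These are stable under $F$ and $V$, and the transition maps between them are surjective. Let $\Lambda\subset D_L$ be their inverse limit.

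This $\Lambda$ does not have full rank. For if it contained $p^aD_L$, we would have $p^aD\subset\Lambda^{(i)}+p^{a+1}D$, hence $p^aD\subset\Lambda^{(i)}$, for infinitely many $i$.

By the Dieudonn\'e-Manin classification, every sub-isocrystal of $N_L$ comes from $N$. So $\Lambda[1/p]=S_L$ with $S\ne N$. Choose $b$ such that $p^b(S\cap D)_L\subset\Lambda$. Then
\[
p^{-b}(\Lambda+p^{j+b}D_L)\cap D_L=(p^{-b}\Lambda\cap D_L)+p^jD_L=D_j(S)_L .
\]
This is a first order statement about the image of $\Lambda$ modulo $p^{j+b}$. By \L o\'s's theorem it holds for $\Lambda^{(i)}$ on a set of indices belonging to the ultrafilter.
\end{proof}

\begin{thm}\label{criterion}
$A$ has the Northcott property if and only if every bounded sub-isocrystal of $N$ is algebraic.
\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{tate}.

Assume that it holds, and that the Northcott property fails for some $T$. We can then find separable lattices $\Lambda^{(i)}\subset D$ of height at most $T$, with colength tending to infinity, each of which has \emph{minimal} colength among its $R^\times$-translates inside $D$. Let $S$ be given by Lemma \ref{limit}.

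The lattices $p^{-b}\Lambda^{(i)}$, $D$ and $p^jD$ are separable, of height at most $\max(T,h(A))$. By (\ref{eq:limit}) and two applications of Lemma \ref{parallelogram}, $S$ is bounded. Thus $S=\varepsilon N$ for an idempotent $\varepsilon\neq1$ of $R$.

Choose $a\ge0$ with $p^a\varepsilon D\subset D$, and put
\begin{equation}\label{eq:uj}
u_j=\varepsilon+p^j(1-\varepsilon)\in R^\times .
\end{equation}
Then $p^au_j^{-1}D_j(S)\subset D$. Take $j>2ga$, and an index $i$ satisfying (\ref{eq:limit}). Since $\Lambda^{(i)}\subset D_j(S)$, the lattice $p^au_j^{-1}\Lambda^{(i)}$ lies in $D$. Its colength is that of $\Lambda^{(i)}$ plus $2ga-j\dim(N/S)$, a negative number. This contradicts minimality.
\end{proof}

\subsection{Bounded subgroups are direct factors}

\begin{lem}\label{closure}
Algebraic sub-isocrystals are bounded. Sums, intersections and $\Gamma$-conjugates of bounded sub-isocrystals are bounded.
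\end{lem}

\begin{proof}
The assertion on conjugates is clear. The others follow from Lemma \ref{parallelogram} and three identities, which hold for all $j$ once $b$ is large enough, independently of $j$. For $S=\varepsilon N$, with the notation (\ref{eq:uj}),
\[
D_j(S)=(u_{j+b}D\cap D)+p^jD .
\]
Next, $(S\cap D)+(S'\cap D)$ has finite colength in $(S+S')\cap D$, so
\[
D_j(S+S')=\big(p^{-b}(D_{j+b}(S)+D_{j+b}(S'))\cap D\big)+p^jD .
\]
Finally, the Artin-Rees lemma for the inclusion of $D/(S\cap S'\cap D)$ in $D/(S\cap D)\oplus D/(S'\cap D)$ gives
\[
D_j(S\cap S')=(D_{j+b}(S)\cap D_{j+b}(S'))+p^jD .\qedhere
\]
\end{proof}

\begin{thm}\label{splitting}
(i) A $\Gamma$-stable bounded sub-isocrystal is algebraic.

(ii) Every bounded sub-isocrystal has a bounded complement in $N$.
\end{thm}

\begin{proof}
(i) The abelian varieties attached to the $D_j(S)$ descend to $K$ and have bounded height. By the Fact in \S\ref{facts}, infinitely many of them are isomorphic over $\Kb$. Now apply Lemma \ref{tate}.

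(ii) Let $S_0$ be the sum of all the minimal non-zero bounded sub-isocrystals. It is a finite sum of them, hence bounded, and it is $\Gamma$-stable. By (i) it has an algebraic complement. This complement is bounded but contains no minimal bounded sub-isocrystal, so it vanishes. Thus $S_0=N$.

Given a bounded $S$, let $S'$ be maximal among the bounded sub-isocrystals with $S\cap S'=0$. For a minimal bounded $S''$, the intersection $S''\cap(S+S')$ is bounded, so it is $0$ or $S''$. The first possibility would allow us to enlarge $S'$. Hence $S+S'\supset S_0=N$.
\end{proof}

\subsection{Abelian varieties with large monodromy}

We use the following results of D'Addezio. Let $U$ be a dense open subset of the curve attached to $K$, over which $A$ has good reduction and constant Newton polygon. Let $\mathcal{E}^\dagger$ be the overconvergent $F$-isocrystal of $A$ on $U$, and $\mathcal{E}$ the underlying convergent one.

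\medskip

\textbf{Fact.} Over an algebraic closure of the coefficients, the identity component of the geometric monodromy group of $\mathcal{E}^\dagger$, with its tautological representation, is isomorphic to its $\ell$-adic counterpart \cite{DA1}. The geometric monodromy group of $\mathcal{E}$ is the stabilizer of the slope filtration in that of $\mathcal{E}^\dagger$ \cite[Theorem 1.1.1]{DA2}.

\begin{thm}\label{big}
$A$ has the Northcott property in each of the following cases.

(a) The simple constituents of $N$ are pairwise non-isomorphic.

(b) $A[p^\infty]$ is indecomposable up to isogeny over $K^s$.

(c) The geometric $\ell$-adic monodromy of $A$ is Zariski dense in $Sp_{2g}$.
\end{thm}

\begin{proof}
In case (a) every sub-isocrystal is a sum of isoclinic components, hence $\Gamma$-stable. In case (b), Theorem \ref{splitting}(ii) leaves only $0$ and $N$ as bounded sub-isocrystals. In both cases Theorems \ref{splitting}(i) and \ref{criterion} apply. It remains to show that (c) implies (b).

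Let $Z$ be the endomorphism ring of $A[p^\infty]$ over $K^s$. Over $U$ this group is isogenous to a completely slope divisible one, whose isoclinic graded pieces become constant on a pro-finite \'etale cover of $U$ \cite{O-Z}. The algebra $Z[1/p]$ acts faithfully on these pieces, so the action of $\Gamma$ on $Z$ is unramified on $U$. The evaluation map $Z\otimes A[p^\infty]\to A[p^\infty]$ descends to $K$, and extends to $U$ by de Jong's theorem \cite{dJ}. In this way $Z$ gives a unit root sub-$F$-isocrystal of $\mathcal{E}nd(\mathcal{E})$.

Let $\mathcal{V}$ be the fiber of $\mathcal{E}$ at an $\overline{\mathbb{F}}_p$-point of $U$, and $Z'\subset\End(\mathcal{V})$ the fiber of this sub-isocrystal. By the Fact, $Z'$ is normalized by the stabilizer in $Sp(\mathcal{V})$ of the slope filtration. This is a \emph{proper} parabolic subgroup, since a supersingular $A$ has finite geometric monodromy. Let $\mathfrak{n}$ be the Lie algebra of its unipotent radical. The first step $\mathcal{V}_1$ of the filtration is isotropic, and consists of the vectors killed by $\mathfrak{n}$.

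Being of slope $0$, $Z'$ preserves the filtration, and no non-zero element of it lowers the filtration strictly. The elements of $[\mathfrak{n},Z']\subset Z'$ do lower it strictly. Therefore $Z'$ commutes with $\mathfrak{n}$.

Let $z\in Z'$ be an idempotent. For $y\in\mathcal{V}_1$ the map $x\mapsto\langle x,y\rangle y$ belongs to $\mathfrak{n}$, so $z$ preserves every line in $\mathcal{V}_1$. Replacing $z$ by $1-z$ if necessary, we have $z\mathcal{V}_1=0$. Then $z\mathcal{V}$ is stable under $\mathfrak{n}$, yet contains no non-zero vector killed by $\mathfrak{n}$. Thus $z=0$, and $Z[1/p]$ has no non-trivial idempotents.
\end{proof}

\section{The ordinary case}

\subsection{A local invariant}\label{local}

\subsubsection{Notation}

Let $C$ be the completion of $\Kb$ at a valuation $v$, and $\mathcal{O}$ its valuation ring. Put $\cW=W(C)$, with Frobenius $\sigma$. For a rational number $r\ge0$, let $\varpi_r\in\mathcal{O}$ be an element of valuation $r$.

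Let $\sG$ be a $p$-divisible group of dimension $g$ and height $g+s$ over $\mathcal{O}$, where $s\le g$, and assume that its generic fiber is ordinary. Let $M$ be its Dieudonn\'e crystal evaluated on $W(\mathcal{O})$. This is a free $W(\mathcal{O})$-module, and $M/FM\simeq\omega_{\sG}^{(p)}$. We have
\[
\MM:=M\otimes\cW=(L_0\oplus L_1)\otimes_{\Zp}\cW,\qquad L_0=\MM^{F=1},\quad L_1=\MM^{V=1},
\]
where $L_0$ and $L_1$ are free over $\Zp$, of ranks $s$ and $g$. Let $\pi:\MM\to L_0\otimes\cW$ be the projection.

For $x\in\MM$, let $\rho_n(x)$ be the least $r\geq0$ such that
\[
[\varpi_r]x\in M+p^{n+1}\MM .
\]
Equivalently, expand the coordinates of $x$ in a basis of $M$ as $\sum p^i[x_i]$, and take the largest order of pole of the $x_i$ with $i\le n$. We use the same notation for elements of $\cW$ and for matrices. Note that
\begin{equation}\label{eq:rho}
\rho_{n+1}(px)=\rho_n(x),\qquad\rho_n(Vx)\le\rho_n(x)/p .
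\end{equation}
The inequality gives $L_1\subset M$. Applied to the Cartier dual, it gives $\pi(M)\subset L_0\otimes W(\mathcal{O})$.

Let $\delta=\delta(\sG)$ be the valuation of the determinant of $L_1\otimes\mathcal{O}\to M/FM$. If $P$ is the matrix of this map and $H$ that of the linearization of $V$ on $M/FM$, then $HP=P^{(p)}$. Since $H$ is the Frobenius twist of the Hasse-Witt matrix, the Hasse invariant of $\sG$ satisfies
\begin{equation}\label{eq:hasse}
p\cdot v(\mathrm{Ha}(\sG))=(p-1)\delta .
\end{equation}

\subsubsection{The poles of the unit root vectors}

\begin{lem}\label{poles}
For $e\in L_0$ the sequence $\rho_n(e)/p^n$ is non-decreasing. If $r_n=\max_{e\in L_0}\rho_n(e)$, then
\[
\delta/g\le\lim_n r_n/p^n\le2\delta .
\]
\end{lem}

\begin{proof}
The first assertion follows from $Ve=pe$ and (\ref{eq:rho}).

Next we show that $\delta/g\le r_0\le\delta$. Let $b\in\cW^\times$ be the determinant of a basis of $L_0\oplus L_1$ with respect to a basis of $M$. On the wedge product of the first basis $F$ acts by $p^g$, and on that of the second by $p^g$ times a unit of $W(\mathcal{O})$. Hence $b\bmod p$ has valuation $0$.

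Now $FM/pM$ is a direct summand of $M/pM$. It spans $L_0\otimes C$, and is contained in $L_0\otimes\mathcal{O}$ because $\pi(M)\subset L_0\otimes W(\mathcal{O})$. Computing $b\bmod p$ by blocks, we find that the determinant of the inclusion $FM/pM\subset L_0\otimes\mathcal{O}$ has valuation $\delta$. The number $r_0$ is the largest valuation of its $s$ elementary divisors, whence the claim.

It now suffices to prove that $r_{n+1}\le pr_n+r_0$. Let $e\in L_0$, and write
\[
[\varpi_{r_n}]e+p^{n+1}(y_0+y_1)\in M,\qquad y_i\in L_i\otimes\cW .
\]
Applying $\pi$ we see that $y_0\in L_0\otimes W(\mathcal{O})$. Therefore $[\varpi_{r_0}]Fy_0\in M+p\MM$, while $Fy_1\in p\MM$. If we apply $[\varpi_{r_0}]F$ to the displayed element, we get $[\varpi_{r_0}\varpi_{r_n}^p]e\in M+p^{n+2}\MM$.
\end{proof}

\subsubsection{The tensor $Q$}

For $a\in\cW$ put
\[
\|a\|=\limsup_n\rho_n(a)/p^n\in[0,\infty].
\]
Then $\|a+b\|\le\max(\|a\|,\|b\|)$, $\|ab\|\le\|a\|+\|b\|$ and $\|pa\|=\|a\|/p$. The elements with $\|a\|=0$ form a subring $\cW^\circ$ containing $W(\mathcal{O})$. If $a\in W(\mathcal{O})$ has non-zero reduction $a_0$ modulo $p$, a geometric series gives $\rho_n(a^{-1})\le(n+1)v(a_0)$, so $a$ is a unit of $\cW^\circ$.

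On the $\Qp$-vector space
\[
\mathcal{Q}=\cW[1/p]/\cW^\circ[1/p]
\]
we get a function $\|\cdot\|$ which is a $p$-adic norm, except that it may take the value $\infty$.

Consider the complex
\[
0\to L_1\otimes\cW^\circ\to M\otimes\cW^\circ\overset{\pi}{\to}L_0\otimes\cW^\circ\to0 .
\]
Both maps have matrices over $W(\mathcal{O})$ with a maximal minor that is non-zero modulo $p$. It is therefore split exact. A section of $\pi$ has the form $e\mapsto e-\widetilde{Q}(e)$, with $\widetilde{Q}\in\Hom(L_0,L_1)\otimes\cW$. Let
\[
Q\in\Hom(L_0,L_1)\otimes\mathcal{Q}
\]
be the class of $\widetilde{Q}$. Any section over $\cW^\circ[1/p]$ yields the same class, so $Q$ \emph{is invariant under isogenies}. By contrast $\|Q\|$, the largest norm of an entry of $Q$ in bases of $L_0$ and $L_1$, depends on these lattices.

\begin{prop}\label{Q}
(i) We have $\delta/g\le\|Q\|\le2\delta$.

(ii) If the special fiber of $\sG$ is connected, $Q(e)\ne0$ for every non-zero $e\in L_0$.

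(iii) Let $z_i\in\End(L_i[1/p])$ satisfy $z_1Q=Qz_0$. Then $z=z_0\oplus z_1$ preserves $M[1/p]$.
\end{prop}

\begin{proof}
The largest norm of a coordinate of an element of $\MM$ is the same in all the $\cW^\circ$-bases of $M\otimes\cW^\circ$. Comparing a basis of $M$ with one adapted to the splitting, we get
\[
\|Q(e)\|=\lim_n\rho_n(e)/p^n .
\]
So (i) follows from Lemma \ref{poles}.

(ii) We may assume that $e\notin pL_0$. If $Q(e)=0$, all the $\rho_n(e)$ vanish by Lemma \ref{poles}, and $e\in M$. Some power $F^n$ maps $M/pM$ into its product with the maximal ideal of $\mathcal{O}$. It therefore strictly increases the least valuation of a coordinate of $e\bmod p$. This contradicts $F^ne=e$.

(iii) The hypothesis says that $z$ preserves $M\otimes\cW^\circ[1/p]$. After scaling, its matrix in a basis of $M$ has entries in $\cW^\circ$. As $z$ commutes with $F$, we have $pz=VzF$, whence $\rho_n(z)\le\rho_{n+1}(z)/p$. The sequence $\rho_n(z)/p^n$ is thus non-decreasing with limit $0$. It vanishes identically, so the matrix of $z$ has entries in $W(\mathcal{O})$.
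\end{proof}

\subsection{The height formula}

For the rest of this section $A$ is ordinary. Put $E_0=N^{F=1}$, $E_1=N^{V=1}$ and $E=E_0\oplus E_1$. The group $\Gamma$ acts continuously on $E$. We identify sub-isocrystals of $N$ with graded subspaces of $E$, and lattices with graded $\Zp$-lattices $\Lambda=\Lambda_0\oplus\Lambda_1$ in $E$.

Let $v$ be a valuation of $\Kb$ extending a normalized valuation of $K$. Let $\sG_v(\Lambda)$ be the $p$-divisible group of the formal group of the semi-abelian model of $A_\Lambda$ at $v$. It is functorial under isogenies. Its generic fiber is a $g$-dimensional $p$-divisible subgroup of $A_\Lambda[p^\infty]$ over $C$ \cite[Exp.~IX]{SGA7}. Hence, in the notation of \S\ref{local}, $L_1=\Lambda_1$ and $L_0$ is a quotient of $\Lambda_0$. Composing $Q$ with the quotient map, we obtain
\[
Q_v\in\Hom(E_0,E_1)\otimes\mathcal{Q}_v ,
\]
which does not depend on $\Lambda$. Put $\delta_v(\Lambda)=\delta(\sG_v(\Lambda))$, and let $\|Q_v\|_\Lambda$ be the norm computed in bases of $\Lambda_0$ and $\Lambda_1$. By Proposition \ref{Q},
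\begin{equation}\label{eq:local}
\delta_v(\Lambda)/g\le\|Q_v\|_\Lambda\le2\delta_v(\Lambda).
\end{equation}

Choose a valuation $v(x)$ above every place $x$ of $K$. The Hasse invariant is a non-zero section of $\lambda^{p-1}$, so (\ref{eq:hasse}) gives
\begin{equation}\label{eq:global}
h(\Lambda)=\frac1p\sum_x\deg(x)\int_\Gamma\delta_{\gamma v(x)}(\Lambda)\,d\gamma ,
\end{equation}
where the Haar measure has mass $1$. By transport of structure, $Q_{\gamma v}$ is identified with $\gamma Q_v$, where $\gamma$ acts on the factor $\Hom(E_0,E_1)$. Taking $\Lambda=D$ in (\ref{eq:local}) we see that $Q_{v(x)}=0$ for all but finitely many $x$.

\begin{defn*}
Let $\fu^+$ be the smallest subspace of $\Hom(E_0,E_1)$ such that $Q_v\in\fu^+\otimes\mathcal{Q}_v$ for all $v$.
\end{defn*}

Fix a basis $u_1,\dots,u_m$ of $\fu^+$, and put $|\fu^+|_\Lambda=\max_i|u_i|_\Lambda$. This is understood to be $0$ if $m=0$.

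\begin{thm}\label{formula}
There is a constant $c>0$ such that, for every lattice $\Lambda$,
\[
c^{-1}|\fu^+|_\Lambda\le h(\Lambda)\le c\,|\fu^+|_\Lambda .
\]
\end{thm}

\begin{proof}
For a linear form $\phi$ on $\fu^+$ let
\[
\nu(\phi)=\sum_x\deg(x)\int_\Gamma\|\phi(\gamma Q_{v(x)})\|\,d\gamma .
\]
The entries of $Q_{v(x)}$ span a finite dimensional space on which $\|\cdot\|$ is a genuine norm, so the integrands are continuous. If $\nu(\phi)=0$ they vanish identically, and $\phi=0$ by the minimality of $\fu^+$. Thus $\nu$ is continuous, homogeneous, and positive away from $0$. By compactness, $\nu(\phi)/\max_i|\phi(u_i)|$ lies between two positive constants.

Let $\phi_{kl}$ be the $g^2$ matrix coefficients with respect to bases of $\Lambda_0$ and $\Lambda_1$. By (\ref{eq:local}) and (\ref{eq:global}),
\[
\frac1{2p}\max_{k,l}\nu(\phi_{kl})\le h(\Lambda)\le\frac{g^3}p\max_{k,l}\nu(\phi_{kl}).
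\]
Since $|\fu^+|_\Lambda=\max_{i,k,l}|\phi_{kl}(u_i)|$, the theorem follows.
\end{proof}

\subsection{Finiteness}

\subsubsection{The Serre-Tate class}

Let $\mathcal{P}=\varprojlim(K^s)^\times/(K^s)^{\times p^n}$, a torsion free and $p$-adically separated $\Zp$-module. Over $K^s$, Kummer theory gives $\mathrm{Ext}(\Qp/\Zp,\mu_{p^\infty})=\mathcal{P}$, and there are no non-zero homomorphisms between these two groups. An ordinary $p$-divisible group over $K^s$ is therefore determined by its \'etale and multiplicative parts together with an extension class. Homomorphisms are pairs of maps compatible with the classes. The class of $A[p^\infty]$ is a tensor
\[
q\in\Hom(D\cap E_1,D\cap E_0)\otimes\mathcal{P}.
\]

The saturation in $\mathcal{P}$ of the span of the entries of $q$ is free of finite rank. Choose a basis $y_i$ of it, and write $q=\sum w_i\otimes y_i$. Let $\fu^-\subset\Hom(E_1,E_0)$ be the $\Qp$-span of the $w_i$.

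\begin{lem}\label{separable}
A lattice $\Lambda$ is separable if and only if $w_i\Lambda_1\subset\Lambda_0$ for all $i$.
\end{lem}

\begin{proof}
The condition means that $q\in\Hom(\Lambda_1,\Lambda_0)\otimes\mathcal{P}$. It is necessary, because isogenies over $K^s$ are compatible with extension classes.

Conversely, assume it, and scale $\Lambda$ so that $\Lambda\subset D$. Then $(\Lambda_0,\Lambda_1,q)$ defines a $p$-divisible group over $K^s$, together with an isogeny from $A[p^\infty]$ to it. The quotient of $A$ by the kernel of this isogeny is a model of $A_\Lambda$.
\end{proof}

\subsubsection{The algebra generated by $\fu^+$ and $\fu^-$}

Let $\cR\subset\End(E)$ be the algebra generated by $\fu^+$, $\fu^-$ and the two projections $\pi_i:E\to E_i$. Let $\cZ$ be its commutant. Since $q$ and the $Q_v$ are invariant under isogenies, $R\subset\cZ$.

\begin{prop}\label{algebra}
(i) The bounded sub-isocrystals are the $\cR$-submodules of $E$. The algebra $\cR$ is semi-simple.

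(ii) If $\Lambda$ is separable and $z\in\cZ^\times$, then $z\Lambda$ is separable, $A_\Lambda$ and $A_{z\Lambda}$ are locally isomorphic at $p$, and $h(z\Lambda)=h(\Lambda)$.
\end{prop}

\begin{proof}
(i) Let $S$ be a graded subspace. By Lemma \ref{separable}, all the $D_j(S)$ are separable if and only if $\fu^-S\subset S$. By Theorem \ref{formula}, their heights are bounded if and only if $\fu^+S\subset S$. Theorem \ref{splitting} now shows that the faithful $\cR$-module $E$ is semi-simple.

(ii) Since $z$ commutes with $q$, the lattice $z\Lambda$ is separable, and $z$ defines an isomorphism of $p$-divisible groups over $K^s$.

Fix $v$. As $z$ commutes with $Q_v$, it preserves the kernel of $Q_v$ in $E_0$. By Proposition \ref{Q}(ii) this is the kernel of $E_0\to L_0[1/p]$. So $z$ acts on $\MM[1/p]$, and by Proposition \ref{Q}(iii) it induces an automorphism of $M[1/p]$.

The Dieudonn\'e module of $\sG_v(\Lambda)$ is the intersection of $M[1/p]$ with the image of $\Lambda\otimes\cW$, and similarly for $z\Lambda$. Hence $z$ carries the one isomorphically onto the other. By Berthelot's theorem that the Dieudonn\'e functor is fully faithful over a perfect valuation ring \cite{Be}, it comes from an isomorphism between $\sG_v(z\Lambda)$ and $\sG_v(\Lambda)$. The heights agree by (\ref{eq:global}).
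\end{proof}

\begin{thm}\label{finite}
Let $A$ be ordinary. There is a constant $c$ such that, for every separable $\Lambda$, one can find $z\in\cZ^\times$ and $a\ge0$ with
\[
p^aD\subset z\Lambda\subset D,\qquad p^a\le c\max(1,h(\Lambda))^{g^2}.
\]
Consequently:

(i) The abelian varieties over $K^s$ that are isogenous to $A$ and have height at most $T$ fall into finitely many classes under local isomorphism at $p$, and have finitely many heights.

(ii) If $A$ has the Northcott property, it has it with $n(T)=c'\max(1,T)^{2g^3}$, for a constant $c'$.
\end{thm}

\begin{proof}
The algebra $\pi_0\cR\pi_0\subset\End(E_0)$ is generated by the products $w_iu_j$, and has dimension at most $g^2$. It is therefore spanned by monomials of length less than $g^2$ in these products. It follows that $\cR$ is spanned by finitely many monomials in the $\pi_i$, $w_i$ and $u_j$, each having at most $g^2$ factors $u_j$. Fix a maximal order $\mathfrak{O}\subset\cR$, and an integer $b\ge0$ such that $p^b\mathfrak{O}$ lies in the $\Zp$-span of these monomials and $p^b\mathfrak{O}D\subset D$.

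Let $k\ge0$ be the least integer with $|\fu^+|_\Lambda\le p^k$. By Theorem \ref{formula}, $p^k$ is at most a constant times $\max(1,h(\Lambda))$. The lattice $\Lambda$ is stable under the $\pi_i$, the $w_i$ and the $p^ku_j$. Therefore
\[
p^{b+g^2k}\mathfrak{O}\Lambda\subset\Lambda\subset\mathfrak{O}\Lambda .
\]
Two lattices over a maximal $\Zp$-order that span the same module are isomorphic \cite[\S18]{Re}. So there is a $z\in\cZ^\times$ with $z\mathfrak{O}\Lambda=p^b\mathfrak{O}D$. We may take $a=2b+g^2k$.

Only finitely many lattices lie between $p^aD$ and $D$, so (i) follows from Proposition \ref{algebra}(ii).

For (ii), note that $z^{-1}D$ is separable of height $h(A)$. The Northcott property, used only for $T=h(A)$, gives $p^{a_0}uD\subset z^{-1}D\subset uD$ with $u\in R^\times$ and $a_0$ independent of $z$. Then $p^{a+a_0}uD\subset\Lambda\subset uD$, and the index of $\Lambda$ in $uD$ is at most $p^{2g(a+a_0)}$.
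\end{proof}

\section{A counterexample and a conjecture}

\subsection{Cyclic covers of degree five}

\begin{thm}\label{example}
Let $p\equiv1\bmod5$, and let $A$ be the Jacobian of the genus $4$ curve
\[
y^5=x(x-1)(x-t)
\]
over $\mathbb{F}_p(t)$. Then $A$ is ordinary. There are infinitely many abelian varieties over $\mathbb{F}_p(t)^s$, isogenous to $A$ and of height exactly $h(A)$, no two of which are related by an isogeny of degree prime to $p$.
\end{thm}

\begin{proof}
\textbf{1.} The ring $\mathbb{Z}[\zeta_5]$ acts on $A$, and $p$ splits completely in it. Hence $A[p^\infty]$ is a product of four $p$-divisible groups of height $2$. A basis for the regular differentials is
\[
dx/y^2,\quad dx/y^3,\quad dx/y^4,\quad x\,dx/y^4,
\]
so the four groups have dimensions $0,1,1,2$. The first is \'etale and the last is multiplicative.

For $b=2,3$ put $m=b(p-1)/5$. The Cartier operator is non-zero on $dx/y^b$ provided that the coefficient of $x^{p-1-m}$ in $(x-1)^m(x-t)^m$ is non-zero. This is so, since $m<p$ and $0\le p-1-m\le2m$. Thus $A$ is ordinary. The family of curves is not isotrivial, so $h(A)>0$ by Torelli's theorem and the ampleness of $\lambda$.

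\medskip

\textbf{2.} Let $\varepsilon\in\mathbb{Z}[\zeta_5]\otimes\Zp$ be the idempotent of the \'etale factor, and $E'=\varepsilon E\subset E_0$. The elements of $\fu^\pm$ commute with $\varepsilon$ and shift the grading, so they vanish on $E'$. Hence $\End(E')\subset\cZ$.

We claim that some line in $E'$ is not algebraic. Otherwise the semi-simple algebra $\varepsilon R\varepsilon\subset\End(E')$ would contain operators with any given line as image. It would then be all of $\End(E')$, a proper semi-simple subalgebra being commutative.

But $\varepsilon R\varepsilon$ is a completion of the commutant of $\zeta_5$ in $\End(A)\otimes\mathbb{Q}$. This commutant would be a quaternion algebra over $\mathbb{Q}(\zeta_5)$, and $A$ would have complex multiplication. By a theorem of Grothendieck \cite{Oo}, $A$ would be isogenous over $\Kb$ to an abelian variety defined over a finite field. Such a variety has height $0$, so Theorem \ref{formula} would give $\fu^+=0$ and $h(A)=0$. This proves the claim.

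\medskip

\textbf{3.} Let $l\subset E'$ be a line that is not algebraic. Then $S=l\oplus(1-\varepsilon)E$ is not algebraic either, since $l=\varepsilon S$. Each $D_j(S)$ is the image of $D$ under an element of $GL(E')\subset\cZ^\times$. By Proposition \ref{algebra} it is separable, of height $h(A)$. By Lemma \ref{tate}, an $R^\times$-orbit contains only finitely many of the $D_j(S)$. This completes the proof.
\end{proof}

\subsection{Other Newton polygons}

The proof of Theorem \ref{criterion} is by contradiction, and gives no information on the growth of $n(T)$. In the ordinary case we obtained such information from the two linear invariants $q$ and $Q$. With three or more slopes these would have to be replaced by invariants with values in non-commutative unipotent groups, which we have not constructed. We nevertheless expect the same conclusion.

\begin{conjecture*}
If $A$ has the Northcott property, then it has it with $n(T)=c\max(1,T)^{\kappa}$, where $c$ depends on $A$ and $\kappa$ depends only on $g$.
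\end{conjecture*}

\end{document}
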